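\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\lin{{\operatorname{lin}}}
\newcommand\loc{{\operatorname{loc}}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[High exponent limit for BV data]{The high exponent limit for the one-dimensional nonlinear wave equation with data of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the solutions of $-\phi_{tt}+\phi_{xx}=|\phi|^{p-1}\phi$ with fixed data $(\phi_0,\phi_1)$ converge pointwise as $p\to\infty$ whenever $\phi_0$ has locally bounded variation, $|\phi_0|\leq 1$, and $\phi_1$ is a Radon measure. This removes the smoothness, strict barrier and non-degeneracy hypotheses from a theorem of Tao. For data without jumps, and in particular in the energy class, the convergence is locally uniform and the limit reflects elastically at $\pm1$. The elastic law can fail where two jumps meet, and we identify the law that replaces it. For energy class data with $|\phi_0|<1$ we also obtain the sharp rate $O(\log p/p)$.
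\end{abstract}

\maketitle

\section{Introduction}

Let $\phi=\phi^{(p)}$ solve the defocusing wave equation
\begin{equation}\label{nlw}
-\phi_{tt}+\phi_{xx}=|\phi|^{p-1}\phi,\qquad \phi(0)=\phi_0,\quad \phi_t(0)=\phi_1
\end{equation}
on the line. We are interested in the limit $p\to\infty$ with the data held fixed. By time reversal it is enough to consider $t\geq0$.

Tao \cite{tao} proved that $\phi^{(p)}$ converges locally uniformly, to a wave which reflects at the barriers $\phi=\pm1$, under three hypotheses:
\begin{itemize}
\item[(a)] the data are smooth;
\item[(b)] $|\phi_0|<1$;
\item[(c)] the zero sets of $\phi_1\pm\partial_x\phi_0$ have locally finitely many components.
\end{itemize}
In a remark following his theorem he suggested that (c) can be dropped, that (b) can be weakened to $|\phi_0|\leq1$, and that (a) might be weakened to the energy class, or even to the class of bounded variation. We shall prove convergence with all three relaxations made at once, in the full bounded variation class.

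We write $\langle u,v\rangle$ for the point with null coordinates $u=t+x$, $v=t-x$. If $\phi_0\in BV_\loc(\R)$ and $\phi_1$ is a signed Radon measure, then the free wave with these data is
$$\phi^{(\lin)}\langle u,v\rangle=a(u)+b(v),$$
where $a,b\in BV_\loc(\R)$ are taken to be right-continuous. The data have \emph{no jumps} if $a,b$ are continuous, that is, if $\phi_0$ is continuous and $\phi_1$ has no atoms. A solution of \eqref{nlw} is a locally bounded function with
\begin{equation}\label{duhamel}
\phi\langle u,v\rangle=a(u)+b(v)-\frac14\iint_{\Delta\langle u,v\rangle}|\phi|^{p-1}\phi\ du'dv',
\end{equation}
where $\Delta\langle u,v\rangle:=\{\langle u',v'\rangle: u'\leq u,\ v'\leq v,\ u'+v'\geq0\}$.

\subsection{An ODE analogy}

The following informal computation shows why jumps need special treatment. Take $\phi_0=0$ and $\phi_1=2M\delta_0$ with $1<M\leq2$. The free wave equals $M$ in the cone $|x|<t$, so reflection at the barrier $1$ predicts the limit $2-M$ there. But Lorentz invariance gives $\phi^{(p)}=y(\sqrt{t^2-x^2})$ in the cone, where
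$$y''+\frac1ry'+|y|^{p-1}y=0,\qquad y(0)=M,\quad y'(0)=0.$$
This is the radial Lane--Emden equation in the plane. Approximating it by Liouville's equation, one finds
$$y(r)\approx M\Big(1-\frac2p\log\big(1+\tfrac18pM^{p-1}r^2\big)\Big)\to M(1-2\log M).$$
The zero at $M=\sqrt e$ is the constant of Adimurthi and Grossi \cite{ag}; see \cite{is} for sign-changing radial solutions.

The reason for the discrepancy is that the nonlinearity acts exponentially close to the jumps. On a null rectangle with sides $\alpha^{-p}$ and $\beta^{-p}$, it has no effect until $|\phi|$ reaches $\alpha\beta$. So, when the layers behind the jumps are magnified, we should see reflection from \emph{moving} barriers $\pm\alpha\beta$.

\subsection{Main results}

\begin{theorem}[Convergence]\label{main}
Let $\phi_0\in BV_\loc(\R)$ with $|\phi_0|\leq1$, and let $\phi_1$ be a signed Radon measure. Then \eqref{nlw} has a unique global solution $\phi^{(p)}$ for every $p>1$. As $p\to\infty$, these solutions converge at every point, and boundedly on compact sets, to a limit $\phi$. One has $|\phi\langle u,v\rangle|\leq1$ whenever $a$ is continuous at $u$ and $b$ is continuous at $v$.

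If the data have no jumps, then the convergence is locally uniform, and $\phi$ is the only continuous function on $\{t\geq0\}$ with the following properties.
\begin{itemize}
\item[(i)] (Barrier) $|\phi|\leq1$.
\item[(ii)] (Defect measure) There are non-negative Radon measures $\mu_\pm$, supported on $\{t\geq0,\ \phi=\pm1\}$, such that
$$\phi\langle u,v\rangle=\phi^{(\lin)}\langle u,v\rangle-\tfrac12(\mu_+-\mu_-)(\Delta\langle u,v\rangle).$$
\item[(iii)] (Reflection) On every null segment, $\phi$ and $\phi^{(\lin)}$ have the same total variation.
\end{itemize}
If the data lie in $H^1_\loc\times L^2_\loc$, then the convergence is also strong in $H^1_\loc(\{t\geq0\})$.
\end{theorem}

For smooth data, (iii) is Tao's condition $|\phi_u|=|\phi^{(\lin)}_u|$, $|\phi_v|=|\phi^{(\lin)}_v|$. The measures in (ii) may now charge the initial line. For instance, $\phi_0=\phi_1=1$ gives $\phi=1-t$ for small $t$.

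\begin{theorem}[Rate]\label{rate}
Let $(\phi_0,\phi_1)\in W^{1,q}_\loc\times L^q_\loc$ for some $q>1$, and suppose that $|\phi_0|<1$. Then $\phi^{(p)}-\phi=O(\log p/p)$ uniformly on compact sets. This rate cannot be improved, even for constant data.
\end{theorem}

\begin{remark}
For $\phi_0\equiv1$ and continuous $\phi^{(\lin)}$, locally uniform convergence holds \emph{if and only if} $\phi_1$ is a measure; see Proposition \ref{necessary}, which also shows that the condition $|\phi_0|\leq1$ is needed. In this sense the class in Theorem \ref{main} is optimal. We do not treat data of unbounded variation that obey the strict condition (b).
\end{remark}

\begin{remark}
The system (i)--(iii) describes a string bouncing between two flat obstacles, a subject going back to Amerio and Prouse \cite{ap}. For one obstacle, Schatzman \cite{sch} proved existence and uniqueness of energy conserving solutions in the energy class, and Bamberger and Schatzman \cite{bs} proved that a penalty approximation converges to this solution when the obstacle is flat. Fern\'andez-Real and Figalli \cite{ff} obtained existence and uniqueness for two flat obstacles and Lipschitz data. These works do not concern the limit of \eqref{nlw}, for which \cite{tao} is the only earlier result we know, and they do not allow jumps. Our proofs do not depend on their theorems or on that of \cite{tao}.
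\end{remark}

\subsection{The limit in the presence of jumps}\label{stretch}

We open each jump into an interval, as in the graph completions of control theory \cite{br}, and follow it by a second interval which records the exponentially small scales.

Let $u_i$ be the jump points of $a$ (they may be dense), and put $j_i:=|a(u_i)-a(u_i-)|$. Fix a right-continuous increasing function $\Xi$ with Stieltjes measure
$$d\Xi=du+|da|+2\sum_ij_i\delta_{u_i},$$
and let $U:\R\to\R$ be its continuous non-decreasing inverse. The fibres of $U$ are points, apart from the \emph{layers} $U^{-1}(u_i)=[\xi_i,\xi_i+3j_i]$, where $\xi_i:=\Xi(u_i-)$. We call the open interval $(\xi_i,\xi_i+j_i)$ a \emph{ramp} and the closed interval $[\xi_i+j_i,\xi_i+3j_i]$ a \emph{tail}. Define continuous functions $A,\alpha$ as follows:
\begin{itemize}
\item $A\circ\Xi=a$, and $A$ is affine on each ramp and constant on each tail;
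\item $\alpha=1$ outside the layers, and $\alpha$ has slope $2$ on ramps and slope $-1$ on tails.
\end{itemize}
Then $U$ and $A$ are $1$-Lipschitz, while $\alpha\geq1$ is $2$-Lipschitz. The same construction applied to $b$ gives $H(v)$, $V(\eta)$, $B(\eta)$, $\beta(\eta)$.

Let $D$ be the set of $(\xi,\eta)$ with $U(\xi)+V(\eta)\geq0$ and with neither coordinate in a ramp, from which we delete those (isolated) points where $U+V=0$ and both coordinates are left endpoints of layers. For $P=(\xi,\eta)$ put $\Lambda_P:=(-\infty,\xi]\times(-\infty,\eta]$.

\begin{definition}
A \emph{reflected wave} is a locally Lipschitz function $\Phi:\R^2\to\R$ with the following properties.
\begin{itemize}
\item[(R1)] $|\Phi(\xi,\eta)|\leq\alpha(\xi)\beta(\eta)$ on $D$.
\item[(R2)] $\Phi(\xi,\eta)=A(\xi)+B(\eta)-\nu(\Lambda_{(\xi,\eta)})$, where $\nu=\nu_+-\nu_-$ and $\nu_\pm$ are non-negative Radon measures supported on the \emph{contact sets} $C_\pm:=D\cap\{\Phi=\pm\alpha\beta\}$.
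\item[(R3)] The functions $X:=\Phi_\xi-\frac{\alpha'}\alpha\Phi$ and $Y:=\Phi_\eta-\frac{\beta'}\beta\Phi$ obey
$$\partial_\eta(X^2)=-2\frac{\alpha'}{\alpha}X\Phi_\eta,\qquad \partial_\xi(Y^2)=-2\frac{\beta'}{\beta}Y\Phi_\xi$$
in the sense of distributions.
\end{itemize}
\end{definition}

Every free wave obeys (R3). At a contact point $X$ and $Y$ are the null velocities relative to the barrier, and (R3) says that a collision does not change their magnitudes.

\begin{theorem}[Description of the limit]\label{general}
For data as in Theorem \ref{main} there is exactly one reflected wave $\Phi$. If $a$ is continuous at $u$, $b$ is continuous at $v$, and $u+v\geq0$, then
$$\lim_{p\to\infty}\phi^{(p)}\langle u,v\rangle=\Phi(\Xi(u),H(v)).$$
\end{theorem}

\subsection{An example}

Return to $\phi_0=0$, $\phi_1=2M\delta_0$ with $1<M\leq2$. Here $a=M1_{[0,\infty)}$ and $b=-M1_{(-\infty,0)}$, and we place both layers at $[0,3M]$. Set
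$$\Phi:=M-2M\log_+\frac{M}{\alpha\beta}\qquad\text{for }\xi,\eta\geq M,$$
and $\Phi:=A+B$ elsewhere. In the quadrant $\xi,\eta\geq M$ we have $-1\leq\Phi\leq\alpha\beta$, and on the rest of $D$ we have $\Phi=0$. The measure $-\Phi_{\xi\eta}$ is non-negative and is carried by the arc $\alpha\beta=M$ in $[M,3M]^2$, which lies in $C_+$. Across this arc $X$ changes from $-M\alpha'/\alpha$ to $M\alpha'/\alpha$, and $Y$ behaves in the same way. So $\Phi$ is the reflected wave, and Theorem \ref{general} confirms that
$$\phi^{(p)}(t,x)\to M(1-2\log M)\qquad\text{for }|x|<t.$$

If $\delta_0$ is first replaced by a smooth probability density, then $a,b$ are continuous and non-decreasing, and $\min(\phi^{(\lin)},2-\phi^{(\lin)})$ obeys (i)--(iii). As the density concentrates, this function tends to $2-M$ in the cone. Thus the limit $p\to\infty$ does not commute with mollification of the data.

\subsection{Proof strategy}

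As in \cite{tao}, we prove uniqueness for the limiting problem and then show that every limit point solves it. Tao controls oscillation through approximate conservation laws involving second derivatives, which are not available for our data. Our substitute is a first order differential equation (Lemma \ref{flux}) for the $L^{p+1}$ norm of the solution on a null segment. It comes from the usual energy flux identity, but it is \emph{linear} in the derivative of the incoming wave, so that total variation bounds suffice to pass to the limit. It yields both the bounds on the defect measure and the reflection law.

Uniqueness is proved in Section \ref{unique-sec}. Section \ref{apriori} contains the estimates for finite $p$, and Section \ref{compact-sec} completes the proofs of Theorems \ref{main} and \ref{general}. The rate and the necessity of the hypotheses are treated in Section \ref{rate-sec}.

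\section{Notation}\label{notation}

We write $F\ll G$ or $F=O(G)$ if $|F|\leq CG$, where $C$ may depend on the data and on the bounded region under consideration, but not on $p$. The symbol $o(1)$ refers to $p\to\infty$. We freely use the symmetry $\phi\mapsto-\phi$, and the symmetry $x\mapsto-x$, which exchanges the null coordinates. We extend $\phi^{(p)}$ by $\phi^{(\lin)}$ to $t<0$, so that \eqref{duhamel} holds on the whole plane.

For points of the $(\xi,\eta)$-plane, $P\leq P'$ and $P<P'$ mean that the inequality holds in both coordinates. Rectangles have sides parallel to the axes. The set $D$ is closed and meets each $\Lambda_P$ in a compact set. If $P\in D$, $P'\geq P$, and neither coordinate of $P'$ is in a ramp, then $P'\in D$.

A point of $D$ is \emph{initial} if $U+V=0$ there and at least one coordinate is the least element of its fibre. At an initial point $A+B$ equals $a(u-)+b((-u)+)$ or $a(u+)+b((-u)-)$, with $u=U(\xi)$. These are one-sided limits of $\phi_0$, so
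\begin{equation}\label{initial}
|A+B|\leq1\quad\text{at initial points.}
\end{equation}
At any other point of $D$, either $U+V>0$ or both coordinates lie in tails.

Now let $\Phi$ be locally Lipschitz and obey (R2), on the plane or in the interior of some $\Lambda_P$. The sets $C_\pm$ are closed and disjoint. On a rectangle $I\times J$ missing one of them, $\nu$ has one sign, and its mass is a second difference of $\Phi$. Hence
\begin{equation}\label{marginal}
|\nu|(I\times J)\leq2L\min(|I|,|J|),
\end{equation}
where $L$ is a Lipschitz constant for $\Phi$ near the rectangle. In particular horizontal and vertical lines are $|\nu|$-null, and we can disintegrate $d\nu_\pm=d\nu^\xi_\pm(\eta)\,d\xi$. With $\nu^\xi:=\nu_+^\xi-\nu_-^\xi$, put
$$\Phi_\xi^-(\xi,\eta):=A'(\xi)-\nu^\xi((-\infty,\eta)),\qquad \Phi_\xi^+(\xi,\eta):=A'(\xi)-\nu^\xi((-\infty,\eta]),$$
and $X^\pm:=\Phi^\pm_\xi-\frac{\alpha'}\alpha\Phi$. The traces $\Phi_\eta^\pm$ are defined symmetrically.

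Call $\xi$ \emph{generic} if
\begin{itemize}
\item $\nu_\pm^\xi$ are carried by the slices of $C_\pm$, and $\xi$ is a Lebesgue point of $A'$ and $\alpha'$;
\item for each rational $\eta$, the function $\Phi(\cdot,\eta)$ is differentiable at $\xi$ with derivative $\Phi_\xi^+(\xi,\eta)=\Phi_\xi^-(\xi,\eta)$;
\item in case $\alpha(\xi)=1$, $a$ is continuous at $U(\xi)$ and $b$ is continuous at $-U(\xi)$.
\end{itemize}
Almost every $\xi$ is generic, since the last condition excludes only a countable set. If $\xi$ is generic and $\alpha(\xi)=1$, then $\alpha'(\xi)=0$.

For fixed $\xi$, the product rule for functions of bounded variation in $\eta$ gives
$$d(X^2)=-(X^++X^-)\,d\nu^\xi-2\frac{\alpha'}{\alpha}X\Phi_\eta\,d\eta.$$
So the first identity in (R3) is equivalent to the statement
\begin{equation}\label{law}
\text{for a.e. }\xi,\qquad X^+(\xi,\eta)+X^-(\xi,\eta)=0\quad\text{for $|\nu^\xi|$-a.e. }\eta.
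\end{equation}

\section{Uniqueness}\label{unique-sec}

Let $\Phi$ be a reflected wave. We work near $C_+$ with the gap $h:=\alpha\beta-\Phi$, which is non-negative on $D$, and with its traces $h_\xi^\pm:=\alpha'\beta-\Phi_\xi^\pm$ and $h^\pm_\eta:=\alpha\beta'-\Phi_\eta^\pm$. On $C_+$ we have $h_\xi^\pm=-X^\pm$. For $(\xi',\eta')<(\xi,\eta)$, property (R2) gives
\begin{multline}\label{rect}
h(\xi,\eta)+h(\xi',\eta')=h(\xi,\eta')+h(\xi',\eta)\\
+(\alpha(\xi)-\alpha(\xi'))(\beta(\eta)-\beta(\eta'))+\nu([\xi',\xi]\times[\eta',\eta]).
\end{multline}
When the product term is non-negative, this prevents one collision from following another, which is the mechanism in \cite{sch}. For our barrier the product can have either sign, and most of the work goes into this point.

\begin{lemma}[Outgoing velocity]\label{outgoing}
For almost every $\xi$, one has $h_\xi^+=|h_\xi^-|$ at every point $(\xi,\eta)\in C_+$. The same holds with the roles of $\xi$ and $\eta$ exchanged.
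\end{lemma}

\begin{proof}
We have $|h_\xi^+|=|h_\xi^-|$ by \eqref{law} if $\eta$ is an atom of $\nu^\xi$, and trivially otherwise. We may take $\xi$ generic, so it is neither in a ramp nor the left endpoint of one. There are then $\xi'\downarrow\xi$ outside the ramps, and for these $h(\xi',\eta)\geq0=h(\xi,\eta)$. For rational $\eta'>\eta$ close to $\eta$, \eqref{rect} gives
$$h(\xi',\eta')-h(\xi,\eta')\geq-4(\xi'-\xi)(\eta'-\eta).$$
Dividing by $\xi'-\xi$, and letting $\xi'\downarrow\xi$ and then $\eta'\downarrow\eta$, we get $h_\xi^+\geq0$.
\end{proof}

\subsection{The profile in a tail}

Let $S$ be a tail in the $\eta$ variable. Thus $B'=0$ and $\beta'=-1$ on $S$, and each segment $\{\xi\}\times S$ is either contained in $D$ or disjoint from it. We call an interval $J\subset S$ \emph{flat}, \emph{rising} or \emph{falling} at $\xi$ if the derivative of $\Phi(\xi,\cdot)$ is, respectively, $0$, at least $2$, or at most $-2$ almost everywhere on $J$.

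\begin{lemma}\label{tail}
Suppose that $J=[\eta_0,\eta_1]\subset S$ and that $[\xi_0,\xi_1]\times J$ misses $C_-$.
\begin{itemize}
\item[(i)] If $J$ is falling at $\xi_0$, then it is falling at $\xi_1$.
\item[(ii)] If $\Phi(\xi_0,\cdot)$ is non-decreasing on $J$, then there is $\gamma\in J$ such that $\Phi(\xi_1,\cdot)-\Phi(\xi_0,\cdot)$ is constant on $[\eta_0,\gamma]$, and $[\gamma,\eta_1]$ is falling at $\xi_1$.
\end{itemize}
Consequently, for every $\xi$, the tail $S$ is a finite union of intervals which are flat, rising or falling at $\xi$.
\end{lemma}

\begin{proof}
Claim (i) holds because $\Phi_{\xi\eta}\leq0$ on the rectangle. For (ii), let $\gamma$ be the least $\eta$-coordinate of a point of $C_+$ in the rectangle, or $\eta_1$ if there is no such point. The rectangle carries no mass below $\gamma$, which gives the first assertion.

Let $\gamma<\eta\leq\eta_1$, and let $\xi'\in[\xi_0,\xi_1]$ be least such that $\{\xi'\}\times[\eta_0,\eta]$ meets $C_+$. There is no mass in $[\xi_0,\xi']\times[\eta_0,\eta]$, so $\Phi(\xi',\cdot)$ is non-decreasing on $[\eta_0,\eta]$. Therefore $h(\xi',\cdot)$ is strictly decreasing and non-negative there, and the contact must occur at $(\xi',\eta)$. For almost every such $\eta$ we have $\Phi_\eta^-(\xi',\eta)=\Phi_\eta(\xi_0,\eta)\geq0$, so that $h_\eta^-(\xi',\eta)\leq-1$. Lemma \ref{outgoing} now gives
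$$\Phi_\eta(\xi_1,\eta)\leq\Phi_\eta^+(\xi',\eta)=-\alpha(\xi')-|h_\eta^-(\xi',\eta)|\leq-2.$$

For the last claim, note that $S$ is flat at all sufficiently negative $\xi_0$. Divide $[\xi_0,\xi]\times S$ into a finite grid of closed rectangles, each missing $C_+$ or $C_-$. By (i), (ii) and their versions for $-\Phi$, crossing one rectangle turns an interval of one of the three types into at most two such intervals.
\end{proof}

\subsection{No immediate second collision}

\begin{lemma}\label{noreturn}
Every $Q\in C_+$ lies in an open rectangle $O$, missing $C_-$, with the following property. If $Q'\in C_+\cap O$, and either $\alpha\beta(Q')=1$ or $\alpha\beta(Q)>1$, then $\nu$ vanishes on $\{P\in O:P>Q'\}$.
\end{lemma}

\begin{proof}
Write $Q=(\xi_Q,\eta_Q)$ and $Q'=(\xi',\eta')$. We always take $O$ so small that its closure misses $C_-$. If $P=(\xi,\eta)\in C_+\cap O$ and $P>Q'$, then the left side of \eqref{rect} vanishes. On the right side, every term except possibly the product is non-negative.

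\emph{Case 1: $\alpha\beta(Q')=1$.} The product is non-negative too, so all the terms vanish. Thus $(\xi,\eta')\in C_+$, and $\alpha'(\xi)(\beta(\eta)-\beta(\eta'))=0$ if $\xi$ is generic. By Lemma \ref{outgoing}, for almost every $\xi$ and every such $P$ on the corresponding line,
$$h_\xi^+(P)+h_\xi^-(P)\geq2h_\xi^+(\xi,\eta')+\nu^\xi((\eta',\eta])\geq\nu^\xi((\eta',\eta]).$$
By \eqref{law}, $\nu^\xi((\eta',\eta])=0$ for $\nu^\xi$-almost every $\eta>\eta'$ in the slice of $O$. Hence $\nu^\xi$ vanishes on that part of the slice.

\emph{Case 2: $\alpha(\xi_Q)>1$ and $\beta(\eta_Q)>1$.} If $O$ is small, then $D\cap O$ lies in a product of two tails. The product in \eqref{rect} is then strictly positive, so there is no such point $P$.

\emph{Case 3: $\alpha(\xi_Q)=1<\beta(\eta_Q)$.} (The remaining case is symmetric.) Let $S$ be the tail containing $\eta_Q$. Take $O=(\xi_0,\xi_1)\times(\eta_Q-\eps,\eta_Q+\eps)$ with $\alpha<2$ on $[\xi_0,\xi_1]$. By Lemma \ref{tail} we may decrease $\eps$ so that $D\cap O\subset\R\times S$, and so that each of
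$$J_-:=[\eta_Q-\eps,\eta_Q]\cap S,\qquad J_+:=[\eta_Q,\eta_Q+\eps]\cap S$$
is of a single type at $\xi_0$.

For $\xi\in[\xi_0,\xi_1]$, the function $h(\xi,\cdot)$ is strictly increasing on any falling interval, since $h_\eta\geq2-\alpha$ there. So $J_-$, if it is not a point, cannot be falling at $\xi_0$. Indeed, it would then be falling at $\xi_Q$, contradicting $h\geq0$ and $h(Q)=0$. Thus $J_-\cup J_+$ consists of an interval on which $\Phi(\xi_0,\cdot)$ is non-decreasing, followed by a falling interval; either one may be a point.

By Lemma \ref{tail}, the same description holds at $\xi'$. The function $h(\xi',\cdot)$ has its unique minimum at the junction of the two intervals, so the junction is at $\eta'$. The part of $J_-\cup J_+$ above $\eta'$ is therefore falling at every $\xi\in[\xi',\xi_1]$. Hence $h(P)>h(\xi,\eta')\geq0$ for all $P=(\xi,\eta)>Q'$ in $D\cap O$, and the claim follows.
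\end{proof}

\begin{proposition}\label{unique}
There is at most one reflected wave.
\end{proposition}

\begin{proof}
Suppose that $\Phi\neq\tilde\Phi$ are reflected waves, with measures $\nu,\tilde\nu$. Let $W$ be the set of $P$ such that the two waves differ somewhere in $\Lambda_P$. This is a non-empty open subset of $\{U+V\geq0\}$, of the form $\{\eta>\gamma(\xi)\}$ with $\gamma:\R\to(-\infty,+\infty]$ non-increasing.

We first check that $\nu=\tilde\nu$ on the complement of $W$. This is clear in the interior of the complement. As $\gamma$ is continuous off a countable set, it follows that $\nu^\xi=\tilde\nu^\xi$ on $(-\infty,\gamma(\xi))$ for almost every $\xi$. If $\gamma(\xi)$ is finite, the two waves thus have the same value and the same incoming trace at $(\xi,\gamma(\xi))$. If this is not a contact point, neither slice has an atom there. If it is, the atoms agree by Lemma \ref{outgoing}. This proves the assertion, and (R2) then gives
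\begin{equation}\label{charge}
(|\nu|+|\tilde\nu|)(W\cap\Lambda_P)>0\qquad\text{for all }P\in W.
\end{equation}

Let $K$ be the set of minimal points of $\overline W$. It is disjoint from $W$. Since $W$ is open and the sets $\overline W\cap\Lambda_P$ are compact, every $P\in W$ satisfies $P>Q'$ for some $Q'\in K$. For $Q\in K$ and $\eps>0$ we have $Q_\eps:=Q+(\eps,\eps)\in W$, and the compact sets $\overline W\cap\Lambda_{Q_\eps}$ shrink to $\{Q\}$ as $\eps\to0$. By \eqref{charge}, $Q$ is a contact point of one of the waves, and hence of both.

Choose $Q\in K$ with $\alpha\beta(Q)>1$ if there is such a point, and arbitrarily otherwise. We may assume $Q\in C_+$. Let $O$ be the intersection of the rectangles given by Lemma \ref{noreturn} for the two waves, and take $\eps$ with $\overline W\cap\Lambda_{Q_\eps}\subset O$. Then $W\cap\Lambda_{Q_\eps}$ is covered by the open sets $\{P\in O:P>Q'\}$ with $Q'\in K\cap O$. By our choice of $Q$, both measures vanish on each of these sets. This contradicts \eqref{charge}.
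\end{proof}

\section{A priori estimates}\label{apriori}

\subsection{Coordinates for finite $p$}

With the convention $0^{-1/p}=\infty$, set
$$\Xi_p(u):=\Xi(u)-\sum_{u_i\leq u}\min\Big(2j_i,\ \big((u-u_i)^{-1/p}-1\big)_+\Big).$$
This spreads each extra atom $2j_i\delta_{u_i}$ of $d\Xi$ continuously over $(u_i,u_i+1]$. So $d\Xi_p\geq du+|da|$, the jump of $\Xi_p$ at $u_i$ is $j_i$, and $\Xi(u-1)\leq\Xi_p(u)\leq\Xi(u)$. Let $U_p$ be the continuous non-decreasing inverse of $\Xi_p$; thus $U\leq U_p\leq U+1$. Let $A_p$ be the continuous function with $A_p\circ\Xi_p=a$ which is affine on each fibre of $U_p$. Both $U_p$ and $A_p$ are $1$-Lipschitz. Define $H_p,V_p,B_p$ similarly.

\begin{lemma}\label{coords}
The following hold as $p\to\infty$, for any compact interval $I$.
\begin{itemize}
\item[(i)] If $\xi$ is in the ramp over $u_i$, then $U_p(\xi)=u_i$ for large $p$. If $\xi$ is in the interior of the tail over $u_i$, then $(U_p(\xi)-u_i)^{1/p}\to1/\alpha(\xi)$.
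\item[(ii)] $U_p\to U$ and $A_p\to A$ locally uniformly, and $\int_I(A_p')_+\leq\int_I(A')_++o(1)$.
\item[(iii)] $\int_I\alpha^p\,dU_p\leq e^{o(p)}$.
\item[(iv)] If $\xi$ is not in a ramp and $I=[\xi-\eps,\xi+\eps]$, then $\liminf|U_p(I)|^{1/p}\geq1/\alpha(\xi)$. If moreover $\xi$ is not the left endpoint of a tail, the same holds for $I=[\xi-\eps,\xi]$.
\end{itemize}
\end{lemma}

\begin{proof}
By dominated convergence, $\Xi_p(u-)\to\Xi(u-)$ for every $u$, $\Xi_p(u_i)\to\xi_i+j_i$, and
$$\Xi_p(u_i+r^{-p})\to\xi_i+3j_i+1-r\qquad(1<r<1+2j_i).$$
The last limit is the point of the tail at which $\alpha=r$. Claim (i) follows by monotonicity.

These limits also give pointwise convergence of $U_p$ and $A_p$ at least elements of fibres and on ramps. Inside a tail, convergence follows from (i) and the right-continuity of $a$. The Lipschitz bounds then give locally uniform convergence. The same argument applies to the functions $A_p^\uparrow,A_p^\downarrow$ obtained, using the same $\Xi_p$, from the Jordan decomposition $a=a^\uparrow-a^\downarrow$. The limiting measures $dA^\uparrow,dA^\downarrow$ are mutually singular, because their images under $U$ are. So
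$$\int_I(A_p')_+\leq\int_IdA_p^\uparrow\to\int_IdA^\uparrow=\int_I(A')_+.$$

For any compact interval $I'$ we have $\limsup|U_p(I')|^{1/p}\leq1/\min_{I'}\alpha$. This is trivial if the minimum is $1$, and otherwise $I'$ lies inside a layer and we use (i). Dividing $I$ into intervals of length at most $\eps$ gives $\limsup(\int_I\alpha^pdU_p)^{1/p}\leq1+2\eps$, which proves (iii).

Consider the second assertion of (iv). If $\xi$ is least in its fibre, then $|U_p(I)|\to|U(I)|>0$. Otherwise $\xi\in(\xi_i+j_i,\xi_i+3j_i]$ for some $i$, and we apply (i) at two points $\xi''<\xi'<\xi$ of the tail and let $\xi'\uparrow\xi$. The first assertion follows from the second and the continuity of $\alpha$.
\end{proof}

Transport the solution to these coordinates by setting
$$\Phi_p(\xi,\eta):=A_p(\xi)+B_p(\eta)+(\phi^{(p)}-\phi^{(\lin)})\langle U_p(\xi),V_p(\eta)\rangle.$$
This function is locally Lipschitz, and
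\begin{equation}\label{back}
\phi^{(p)}\langle u,v\rangle=\Phi_p(\Xi_p(u),H_p(v)).
\end{equation}
Let $\chi_p$ be the indicator function of $\{U_p+V_p\geq0\}$. Since $A_p=a\circ U_p$ almost everywhere with respect to $dU_p$, and similarly for $B_p$, equation \eqref{duhamel} becomes
\begin{equation}\label{nup}
\Phi_p(\xi,\eta)=A_p(\xi)+B_p(\eta)-\nu_p(\Lambda_{(\xi,\eta)}),\qquad d\nu_p:=\tfrac14|\Phi_p|^{p-1}\Phi_p\,\chi_p\,dU_p\,dV_p.
\end{equation}

\subsection{The norm on a null segment}

Given $J=[\eta_1,\eta_2]$, define functions of $\xi$ by
$$G:=\int_J|\Phi_p|^{p+1}\chi_p\,dV_p,\qquad g:=\frac14\int_J|\Phi_p|^{p-1}\Phi_p\,\chi_p\,dV_p,\qquad N:=G^{1/(p+1)}.$$
Thus $\nu_p(I\times J)=\int_Ig\,dU_p$.

\begin{lemma}[Flux identity]\label{flux}
Wherever the solution exists, $G$ is locally Lipschitz, and
\begin{equation}\label{G}
G'=4(p+1)\,g\,\Big(\partial_\xi\Phi_p(\cdot,\eta_1)-\frac12U_p'g\Big)+k,\qquad0\leq k\leq U_p'\leq1.
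\end{equation}
If $\chi_p=1$ on $I\times J$, then $k=0$ almost everywhere on $I$.
\end{lemma}

\begin{proof}
For fixed $\eta$, the integrand of $G$ is locally Lipschitz in $\xi$, except for one upward jump where $\chi_p$ switches on. For $dV_p$-almost every $\eta$ this jump has size $|\phi_0(-V_p(\eta))|^{p+1}\leq1$. It can lie in an interval $I$ only if $-V_p(\eta)\in U_p(I)$. After integration in $\eta$, the jumps therefore contribute a measure $k\,d\xi$ with $0\leq k\leq U_p'$.

Let $\tilde g(\xi,\eta)$ be defined like $g$, with $J$ replaced by $[\eta_1,\eta]$. By \eqref{nup},
$$\partial_\xi\Phi_p(\xi,\eta)=\partial_\xi\Phi_p(\xi,\eta_1)-U_p'(\xi)\tilde g(\xi,\eta).$$
The rest of $G'$ is $4(p+1)\int_J\partial_\xi\Phi_p\,\partial_\eta\tilde g\,d\eta$, and carrying out this integration gives \eqref{G}.
\end{proof}

Call $J$ \emph{full} if $\eta_1$ is so negative that $\chi_p(\cdot,\eta_1)=0$ on the range of $\xi$ in question. In that case $\partial_\xi\Phi_p(\cdot,\eta_1)=A_p'$. If $T\geq1$ is an upper bound for $U_p+V_p$, then H\"older's inequality gives $4|g|\leq T^{1/(p+1)}N^p$. Discarding the negative term in \eqref{G}, we find that for full $J$
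\begin{equation}\label{oneside}
N'\leq T^{1/(p+1)}|A_p'|+\frac{U_p'}{p+1}\qquad\text{almost everywhere on }\{N>1\}.
\end{equation}

This implies global existence. On any triangle, the contraction principle gives a unique bounded solution of \eqref{duhamel} for a short time, which can be continued for as long as it stays bounded. Since $N$ vanishes for very negative $\xi$, \eqref{oneside} bounds $N$, hence $g$, hence the integral in \eqref{duhamel}, in terms of $p$, the data and the triangle alone.

\begin{lemma}[Barrier for the norm]\label{Nbound}
If $|\nu_p|(\Lambda_{(\xi,\eta_2)})$ stays bounded as $p\to\infty$, then $N(\xi)\leq\alpha(\xi)+o(1)$.
\end{lemma}

\begin{proof}
We may enlarge $J$ downwards until it is full. By \eqref{nup}, $\chi_p\Phi_p$ is bounded on $\Lambda_{(\xi,\eta_2)}$, so $\int_{-\infty}^\xi N^{p+1}dU_p\ll1$. Suppose first that $\xi$ lies in none of the intervals $(\xi_i,\xi_i+j_i]$. By Lemma \ref{coords}(iv), the minimum of $N$ on $[\xi-\eps,\xi]$ is at most $\alpha(\xi)+o(1)$. Then \eqref{oneside} gives $N(\xi)\leq\alpha(\xi)+\eps+o(1)$, and $\eps$ is arbitrary. If instead $\xi\in(\xi_i,\xi_i+j_i]$, then the bound at $\xi_i$ and \eqref{oneside} give $N(\xi)\leq1+(\xi-\xi_i)+o(1)\leq\alpha(\xi)+o(1)$.
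\end{proof}

Now suppose that
\begin{equation}\label{pinch}
\tfrac12\leq c_1\leq\Phi_p\leq c_2\quad\text{on }I\times J.
\end{equation}
Where $G>0$, dividing \eqref{G} by $(p+1)G$ gives
\begin{equation}\label{logN}
(\log N)'=\omega\Big(\partial_\xi\Phi_p(\cdot,\eta_1)-\frac12U_p'g\Big)+\frac{k}{(p+1)G},\qquad \frac1{c_2}\leq\omega:=\frac{4g}G\leq\frac1{c_1}.
\end{equation}

\begin{lemma}[Mass bound]\label{mass}
Assume \eqref{pinch} with $I=[\xi,\xi']$. Then
$$\frac{\nu_p(I\times J)}{2c_2}\leq\frac1{c_1}\int_I\big(\partial_\xi\Phi_p(\cdot,\eta_1)\big)_++\int_I|\alpha'|+\log_+\frac{N(\xi)}{\alpha(\xi)}+o(1),$$
where the $o(1)$ is uniform for $I$ in a bounded set.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and introduce the Lipschitz functions
$$\ell:=\max\Big(\log\alpha-\eps,\ -\frac{\log p}{2(p+1)}\Big),\qquad z:=(\log N-\ell)_+.$$
Note that $|\ell'|\leq|\alpha'|$. On $\{z>0\}$ we have $G\geq p^{-1/2}$, so \eqref{logN} gives
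$$\frac{U_p'g}{2c_2}\leq\frac1{c_1}\big(\partial_\xi\Phi_p(\cdot,\eta_1)\big)_++|\alpha'|+p^{-1/2}-z'.$$
On $\{z=0\}$ we have $z'=0$ almost everywhere, and $g\leq G\leq p^{-1/2}+(e^{-\eps}\alpha)^{p+1}$. By Lemma \ref{coords}(iii), this set contributes $o(1)$ to $\int_Ig\,dU_p$. Integrate over $I$, use $z(\xi')\geq0$ and $z(\xi)\leq\log_+(N(\xi)/\alpha(\xi))+\eps$, and let $\eps\to0$ slowly.
\end{proof}

\section{Compactness}\label{compact-sec}

Call a point $P$ \emph{tame}, with constant $C$, if for every interval $I$
$$\limsup_{p\to\infty}|\nu_p|\big(\Lambda_P\cap(I\times\R)\big)\leq C|I|,\qquad\limsup_{p\to\infty}|\nu_p|\big(\Lambda_P\cap(\R\times I)\big)\leq C|I|.$$
We first identify the limit points in the past of a tame point. The reflection law then gives a uniform bound for the constant, and this bound allows us to propagate tameness.

\begin{proposition}\label{limit}
Let $P$ be tame. Every sequence of exponents tending to infinity has a subsequence along which $\Phi_p$ converges locally uniformly on $\Lambda_P$ to a Lipschitz function $\Phi$, which obeys \textup{(R1)--(R3)} in the interior of $\Lambda_P$. Along this subsequence the positive and negative parts of $\nu_p|_{\Lambda_P}$ converge weakly to $\nu_\pm$.
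\end{proposition}

The proof occupies the next two subsections. In them, implied constants may depend on the tameness constant.

\subsection{The barrier and defect measure conditions}

The measures $\nu_p|_{\Lambda_P}$ have bounded mass and live in a fixed compact set. Pass to a subsequence along which their positive and negative parts have weak limits $\nu_\pm$. By tameness, both marginals of $\nu_\pm$ have bounded densities. The distribution functions of $\nu_\pm$ are therefore Lipschitz, and are the uniform limits of the corresponding distribution functions for $\nu_p$. By \eqref{nup} and Lemma \ref{coords}(ii), $\Phi_p$ converges to the function $\Phi$ given by the formula in (R2).

Near a point with $U+V<0$, or with a coordinate in a ramp, $\nu_p$ vanishes for large $p$. The points deleted from $D$ form a countable set. Hence $\nu_\pm$ are carried by $D$. Near a point where $\pm\Phi<\alpha\beta$, we have $\pm\Phi_p\leq c\alpha\beta$ for some $c\in(0,1)$ and all large $p$, so $\nu_\pm$ vanishes there by Lemma \ref{coords}(iii). This proves (R2).

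If $Q$ is initial, then $D\cap\Lambda_Q$ lies in a horizontal or vertical line. So $\Phi=A+B$ at $Q$, and $|\Phi(Q)|\leq1$ by \eqref{initial}. If $Q\in D$ is not initial, then Lemma \ref{coords}(i),(ii) shows that
\begin{equation}\label{chi}
\chi_p=1\text{ on a fixed neighbourhood of $Q$, for all large }p.
\end{equation}
In that case $|\Phi(Q)|>\alpha\beta(Q)$ would, by Lemma \ref{coords}(iv), force the mass of $|\nu_p|$ near $Q$ to grow exponentially. This proves (R1).

\subsection{The reflection condition}

By symmetry it suffices to prove \eqref{law} on $C_+$. Let $\xi$ be generic and let $Q=(\xi,\eta)\in C_+$. Take $J=[\eta_1,\eta_2]$ with rational endpoints $\eta_1<\eta<\eta_2$ and small length $\kappa$, and let $\xi'$ be sufficiently close to $\xi$, depending on $J$. For large $p$, \eqref{pinch} holds between $\xi$ and $\xi'$ with $c_1,c_2=\Phi(Q)+O(\kappa)$.

The bracket in \eqref{logN} is the derivative of
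$$\bar\Phi_p:=\tfrac12\big(\Phi_p(\cdot,\eta_1)+\Phi_p(\cdot,\eta_2)\big).$$
By tameness, the variation of $\bar\Phi_p$ between $\xi$ and $\xi'$ is $O(|\xi'-\xi|)+o(1)$. Writing $\bar\Phi$ for its limit, we obtain
\begin{equation}\label{omega}
\int_\xi^{\xi'}\omega\,\bar\Phi_p'=\frac{\bar\Phi(\xi')-\bar\Phi(\xi)}{\Phi(Q)}+O(\kappa|\xi'-\xi|)+o(1).
\end{equation}

Suppose first that $Q$ is not initial. By \eqref{chi} and Lemma \ref{coords}(iv), we have $k=0$ and $G>0$ between $\xi$ and $\xi'$. Since $\Phi(Q)=\alpha(\xi)\beta(\eta)$, Lemma \ref{coords}(iv), applied to arbitrarily short intervals about $\eta$, gives $N(\xi)\geq\alpha(\xi)-o(1)$. On the other hand $N(\xi')\leq\alpha(\xi')+o(1)$ by Lemma \ref{Nbound}. Integrating \eqref{logN} and using \eqref{omega}, we conclude that
\begin{equation}\label{touch}
\frac{\bar\Phi(\xi')-\bar\Phi(\xi)}{\Phi(Q)}\leq\log\alpha(\xi')-\log\alpha(\xi)+O(\kappa|\xi'-\xi|).
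\end{equation}
This holds for $\xi'$ on both sides of $\xi$, so $\bar\Phi'(\xi)=\frac{\alpha'(\xi)}{\alpha(\xi)}\Phi(Q)+O(\kappa)$. As $J$ shrinks to $\eta$, the left side tends to $\frac12(\Phi_\xi^++\Phi_\xi^-)(Q)$. Hence $X^++X^-=0$ at $Q$.

Now suppose that $Q$ is initial. Then $\Phi(Q)\leq1$, which forces $\alpha(\xi)=\beta(\eta)=\Phi(Q)=1$. Since $\xi$ is generic, $\alpha'(\xi)=0$ and the fibres of $\xi$ and $\eta$ are single points. In particular there is at most one such $Q$ on our line. So we may assume that $m:=\nu^\xi(\{\eta\})$ is positive, and we must show that $m=2A'(\xi)$, because $X^-(Q)=A'(\xi)$ and $X^+(Q)=A'(\xi)-m$.

We have $V(\eta_1)<-U(\xi)<V(\eta_2)$. Thus, near $\xi$ and for large $p$, the interval $J$ is full and $G>0$. Moreover every neighbourhood of $\eta$ has $\chi_p(\xi,\cdot)\,dV_p$-measure bounded below for large $p$, so $N(\xi)\geq1-o(1)$. As $k\geq0$, the proof of \eqref{touch} still applies for $\xi'>\xi$. It gives $A'(\xi)-m/2\leq0$.

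In the other direction, Lemmas \ref{mass}, \ref{Nbound} and \ref{coords}(ii) give
$$\nu([\xi,\xi']\times J)\leq(2+O(\kappa))\int_\xi^{\xi'}\big((A')_++|\alpha'|\big).$$
Divide by $\xi'-\xi$, and let $\xi'\downarrow\xi$ and then $\kappa\to0$. We get $m\leq2(A'(\xi))_+$. Since $m>0$, it follows that $m=2A'(\xi)$. This proves Proposition \ref{limit}.

\subsection{Propagation of tameness}

Fix $R>0$. Choose $R'>0$ so large that $U(-R')+V(R)$ and $U(R)+V(-R')$ are less than $-2$, and put $\Sigma:=[-R',R]^2$. Within $\Lambda_{(R,R)}$, all the $\chi_p$ vanish outside $\Sigma$ and near its two lower edges $\xi=-R'$ and $\eta=-R'$.

\begin{lemma}\label{uniform}
Every tame $P\in\Sigma$ is tame with a constant $C_R$ depending only on $R$ and the data.
\end{lemma}

\begin{proof}
Let $\Phi$ be any limit given by Proposition \ref{limit}. By (R3), along almost every vertical line $|X|$ is absolutely continuous, with
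$$\big|\partial_\eta|X|\big|\leq2|\Phi_\eta|\leq2|Y|+4|\Phi|.$$
The symmetric bound holds for $|Y|$. Let $L(s)<\infty$ be the essential supremum of $|\Phi|+|X|+|Y|$ on $\Sigma\cap\Lambda_P\cap\{\xi+\eta\leq s\}$. Integrating from the lower edges of $\Sigma$, near which $\Phi=A+B$, we get
$$L(s)\leq C+C\int_{-2R'}^sL(s')\,ds',$$
with $C$ depending only on $R$ and the data. By Gronwall's inequality, $\Phi$ has a Lipschitz constant $L_R$ on $\Sigma\cap\Lambda_P$ with the same dependence.

A rectangle of diameter less than $1/L_R$ cannot meet both $C_+$ and $C_-$. Summing \eqref{marginal} over such rectangles bounds the densities of the marginals of $\nu_++\nu_-$ by a constant $C_R$. To finish, apply this to a sequence of exponents realising the limit superior in the definition of tameness.
\end{proof}

\begin{proposition}\label{tame}
Every point is tame.
\end{proposition}

\begin{proof}
Divide $\Sigma$ into a grid of squares of side $\delta$, where $\delta$ is small depending on $R$ and the data. Points on the lower edges of $\Sigma$ are trivially tame. Let $[\xi_1,\xi_2]\times J$ be a square of the grid, with $J=[\eta_1,\eta_2]$. By induction, it suffices to show that $(\xi_2,\eta_2)$ is tame if $(\xi_1,\eta_2)$ and $(\xi_2,\eta_1)$ are.

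By Lemma \ref{uniform} and \eqref{nup}, the number $c_p:=\Phi_p(\xi_1,\eta_1)$ is $O_R(1)$ for large $p$, and
\begin{equation}\label{edge}
\int_I|\partial_\xi\Phi_p(\cdot,\eta_1)|\leq(1+C_R)|I|+o(1)
\end{equation}
for each interval $I\subset[\xi_1,\xi_2]$. The same holds on the other lower edge of the square. Let $\xi^*=\xi^*(p)$ be the largest point of $[\xi_1,\xi_2]$ with $|\nu_p|([\xi_1,\xi^*]\times J)\leq\frac1{16}$. If $\delta$ is small and $p$ is large, then $|\Phi_p-c_p|\leq\frac18$ on $[\xi_1,\xi^*]\times J$.

If $|c_p|\leq\frac34$, the mass of this rectangle is $O((7/8)^p)$. Otherwise, after a change of sign, \eqref{pinch} holds on it with $c_1=\frac58$ and $c_2=O_R(1)$. Lemma \ref{Nbound} applies at $\xi_1$, so Lemma \ref{mass} and \eqref{edge} bound the mass by $O_R(\delta)+o(1)$. In both cases the mass is less than $\frac1{16}$ for small $\delta$ and large $p$, and so $\xi^*=\xi_2$.

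Thus $|\nu_p|(\Lambda_{(\xi_2,\eta_2)})$ is bounded, and Lemma \ref{Nbound} applies at every $\xi\in[\xi_1,\xi_2]$. Repeating the last estimate on a subinterval $I$ gives $|\nu_p|(I\times J)\leq O_R(|I|)+o(1)$. The estimate in the other variable is symmetric.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}

By Propositions \ref{tame} and \ref{limit} and a diagonal argument, every sequence of exponents tending to infinity has a subsequence along which $\Phi_p$ converges locally uniformly to a reflected wave. By Proposition \ref{unique}, there is exactly one reflected wave $\Phi$, and the whole family converges to it.

For each $u$, the numbers $\Xi_p(u)=\Xi_p(u-)+|a(u)-a(u-)|$ converge. If $a$ is continuous at $u$, their limit is $\Xi(u)$, where $\alpha=1$. Now \eqref{back} and (R1) give Theorem \ref{general} and the first paragraph of Theorem \ref{main}.

Suppose that there are no jumps. Then $\Xi_p=\Xi$ and $H_p=H$ are homeomorphisms, so the convergence is locally uniform. Also $\alpha=\beta=1$, and $D$ corresponds to $\{t\geq0\}$. Properties (R1) and (R2) become (i) and (ii), with $\mu_\pm$ corresponding to $2\nu_\pm$. Property (R3) says that, for almost every $\xi$, one has $|\Phi_\xi^\pm(\xi,\eta)|=|A'(\xi)|$ for all $\eta$, and symmetrically. This gives (iii), since total variation is invariant under reparametrisation.

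Conversely, let $\tilde\phi$ be continuous and obey (i)--(iii). By (ii), it agrees with $\phi^{(\lin)}$ on $\{t=0\}$ away from the atoms of $\mu_\pm$, and hence on all of $\{t=0\}$. Extend it by $\phi^{(\lin)}$ to $t<0$ and pass to the coordinates $(\xi,\eta)$. By (iii), the resulting function $\tilde\Phi$ is Lipschitz, with $|\tilde\Phi_\xi|=|A'|$ and $|\tilde\Phi_\eta|=|B'|$ almost everywhere. So it is a reflected wave, and $\tilde\phi=\phi$.

Finally, suppose that $a,b$ are locally absolutely continuous. We may then change variables in \eqref{G} and \eqref{oneside} back to $\langle u,v\rangle$, which replaces $A_p'$ by $a'$ and $U_p'$ by $1$. For a full interval with upper endpoint $v$ we have $\phi_u^{(p)}\langle u,v\rangle=a'-g$, and \eqref{G} reads
$$|\phi_u^{(p)}|^2=|a'|^2+\frac{k-G'}{2(p+1)}.$$
If $a\in H^1_\loc$, then $G(-v)=0$ and (iii) give
$$\int_{-v}^u|\phi^{(p)}_u\langle u',v\rangle|^2\,du'\leq\int_{-v}^u|\phi_u\langle u',v\rangle|^2\,du'+\frac{u+v}{2(p+1)}.$$
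Integrate in $v$. On each triangle, $\phi_u^{(p)}$ converges weakly in $L^2$ to $\phi_u$, and the limit superior of the norms is at most the norm of the limit. The convergence is therefore strong. The same applies to $\phi_v^{(p)}$. \qed

\section{The rate of convergence and sharpness}\label{rate-sec}

\subsection{Proof of Theorem \ref{rate}}

We work in the original variables on the square $|u|,|v|\leq R$, and put $\eps:=\log p/p$. By Proposition \ref{tame}, the solution $\phi^{(p)}$, its variation along null segments, and the integral of $|\phi^{(p)}|^{p}$ over $t\geq0$ are all $O(1)$ on this square. Also $\int_I(|a'|+|b'|)\ll|I|^\sigma$, where $\sigma:=1-1/q>0$.

Let $J$ be full. Since $\int N^{p+1}du\ll1$, every interval of length $p^{-1/\sigma}$ contains a point where $N\leq1+O(\eps)$. By \eqref{oneside},
\begin{equation}\label{Nrate}
N\leq1+O(\eps)
\end{equation}
everywhere, and the same bound follows for every $J$. Hence $|g|\leq p^{O(1)}$. Arguing symmetrically, we see that $\phi^{(p)}-\phi^{(\lin)}$ has Lipschitz constant $p^{O(1)}$. So there is a scale $r=p^{-C}$, with $C\geq1$ fixed, over which $\phi^{(p)}$ varies by $O(1/p)$. It follows that
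\begin{equation}\label{laplace}
N(u)=\max_{v\in J}|\phi^{(p)}\langle u,v\rangle|+O(\eps)
\end{equation}
whenever $r\leq|J|\leq1$ and the segment lies in $\{t\geq0\}$.

By Theorem \ref{main} and the hypothesis $|\phi_0|<1$, we can divide our square into a fixed finite grid of squares of side at most $1$, each of which is of one of the following two kinds for all large $p$:
\begin{itemize}
\item $|\phi^{(p)}|\leq c<1$ on its intersection with $\{t\geq0\}$;
\item it lies in $\{t>0\}$, and $\phi^{(p)}\geq\frac12$ throughout or $\phi^{(p)}\leq-\frac12$ throughout.
\end{itemize}
On a square with lowest corner $\langle u_1,v_1\rangle$, set
$$w\langle u,v\rangle:=\phi^{(p)}\langle u,v_1\rangle+\phi^{(p)}\langle u_1,v\rangle-\phi^{(p)}\langle u_1,v_1\rangle,\qquad w^*\langle u,v\rangle:=\max_{[u_1,u]\times[v_1,v]}w.$$
On a square of the first kind, $\phi^{(p)}=w+O(c^p)$. On a square of the second kind, with the positive sign, we claim that
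\begin{equation}\label{formula}
\phi^{(p)}=w-2(w^*-1)_++O(\eps).
\end{equation}
A formula of this shape was proposed in \cite{bs} for the Cauchy problem with one obstacle, where it fails in general \cite[Section 5]{ff}. We need it only for characteristic data, and the argument below is that of Skorokhod's reflection lemma \cite{sk}.

We may assume $v\geq v_1+r$, since changing $v$ by at most $r$ changes each term by $O(1/p)$. Take $J=[v_1,v]$ and put $m(u):=\int_{u_1}^ug=(w-\phi^{(p)})\langle u,v\rangle$. By \eqref{G},
$$N'=\theta\big(\phi_u^{(p)}\langle u,v_1\rangle-\tfrac12m'\big),\qquad\theta:=\frac{4g}{N^p}.$$
H\"older's inequality gives $\theta\leq1$, while $\theta\geq N/\max_J\phi^{(p)}\geq1-O(\eps)$ by \eqref{laplace}. Integrating, and using the variation bounds and \eqref{laplace} at $u_1$, we get
\begin{equation}\label{skor}
N(u)=\max_Jw\langle u,\cdot\rangle-\tfrac12m(u)+O(\eps).
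\end{equation}
Since $m$ is non-negative and non-decreasing, \eqref{Nrate} and \eqref{skor} give $m\geq2(w^*-1)_+-O(\eps)$.

For the opposite inequality, note that $m'\leq N^p\leq1/p$ wherever $N\leq1-\eps$. If $N\leq1-\eps$ on all of $[u_1,u]$, then $m(u)\leq1/p$. Otherwise let $u'$ be the last point of $[u_1,u]$ with $N(u')\geq1-\eps$. Then \eqref{skor} gives
$$m(u)\leq m(u')+1/p\leq2(w^*\langle u,v\rangle-1)+O(\eps).$$
This proves \eqref{formula}.

Letting $p\to\infty$, we see that $\phi$ obeys the same formulae on each square, with no error terms. So the supremum of $|\phi^{(p)}-\phi|$ on a square is at most $9$ times its supremum on the two lower edges, plus $O(\eps)$. The difference vanishes for $t\leq0$, and induction over the grid gives the rate.

For sharpness take $\phi_0=0$, $\phi_1=1$. By conservation of energy for the resulting ODE, $\phi^{(p)}$ attains the value
$$\Big(\frac{p+1}2\Big)^{1/(p+1)}=1+(1+o(1))\frac{\log p}p$$
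at time $1+o(1)$, whereas $|\phi|\leq1$. \qed

\subsection{Necessity of the hypotheses}

\begin{proposition}\label{necessary}
Let $a,b$ be merely continuous. Suppose that the solutions of \eqref{duhamel} exist for large $p$, and converge uniformly, on a triangle with base $I$. Then $|\phi_0|\leq1$ on $I$, and the distribution $\phi_1$ is a Radon measure on every open subinterval of $I$ on which $|\phi_0|=1$.
\end{proposition}

\begin{proof}
The limit $\phi$ is continuous. If $|\phi|>1$ somewhere, the integral of the nonlinearity over a small null rectangle would diverge, although it is a multiple of a second difference of $\phi^{(p)}$. So $|\phi|\leq1$.

Suppose that $\phi_0=1$ near an interior point of $I$. Take a small interval $I'$ about this point such that $\phi^{(p)}>0$ on the triangle with base $I'$ for all large $p$. For $[y,z]\subset I'$, let $m[y,z]$ be the value of $\phi^{(\lin)}-\phi$ at the apex of the triangle with base $[y,z]$. By \eqref{duhamel}, the sum of $m[y,z]$ over disjoint intervals is at most $m(I')$. At the apex we have $\phi^{(\lin)}=1+a(z)-a(y)$, so $a(z)-a(y)\leq m[y,z]$. Thus $a$ has finite positive variation on $I'$, and $\phi_1=2a'$ is a measure there.
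\end{proof}

\end{document}
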